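\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\renewcommand{\H}{\mathcal H}
\newcommand{\bfH}{\mathbf H}
\newcommand{\D}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Relativistic Euler in a physical vacuum: a short proof]{A short proof of Hadamard local well-posedness for the relativistic Euler equations with a physical vacuum boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the local well-posedness theorem of Disconzi, Ifrim and Tataru for a relativistic gas with a physical vacuum boundary, in the same spaces and for the same exponents. It rests on three devices: (i) an explicit energy, a sum of three squares of spatial derivatives, which requires no elliptic estimates and no vorticity equation; (ii) a small constant sink, which makes the boundary a supersonic outflow boundary and reduces existence to the classical hyperbolic theory; (iii) the relative energy with respect to a solution reflected across its boundary, which gives uniqueness and stability. The sharp energy estimates and the continuation criterion are also recovered.
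\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This article concerns a relativistic gas surrounded by vacuum in the Minkowski space $(\R^{1+d},\mathsf m)$, $d\geq1$. Its energy density $\varrho\geq0$ and its future directed unit velocity $u$ obey
\begin{equation}\label{euler}
\partial_\alpha\big((p+\varrho)u^\alpha u^\beta+p\,\mathsf m^{\alpha\beta}\big)=0,\qquad p=\varrho^{\kappa+1},\quad \kappa>0.
\end{equation}
At time $t$ the gas fills $\Omega_t=\{\varrho>0\}$. The sound speed $c_s=\sqrt{p'(\varrho)}$ is less than one, and at $\Gamma_t=\partial\Omega_t$ it satisfies the \emph{physical vacuum} condition $c_s^2\approx\dist(\cdot,\Gamma_t)$.

Disconzi, Ifrim and Tataru \cite{DIT} showed that this problem is locally well-posed as soon as the Sobolev regularity makes the velocity Lipschitz. They import several major steps from the non-relativistic paper \cite{IT}. We prove their theorem without using any result of either paper. The simplifications are the following.

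\begin{enumerate}[label=\alph*)]
\item The \emph{energy} is the explicit expression \eqref{energy}, which is coercive pointwise. It replaces the higher order good variables, the transition operators with their degenerate elliptic theory, and the vorticity estimates.
\item \emph{Regular solutions} come from a non-degenerate symmetric hyperbolic system with no boundary condition. This replaces the time discretization and its regularization step.
\item \emph{Uniqueness and stability} follow from one pointwise differential inequality. This replaces the degenerate distance functional and the boundary layer analysis of its time derivative.
\end{enumerate}

\subsection{The good variables}
We use the variables of \cite{DIT}. Put
\[
\mu=\frac1\kappa,\qquad r=\mu c_s^2,\qquad h=h(r)=\Big(1+\frac r{1+\mu}\Big)^{1+\mu},\qquad n=\frac{p+\varrho}h,\qquad v^\alpha=hu^\alpha .
\]
Then $dp=n\,dh$ and $c_s^2h\,dn=n\,dh$. Inside the gas, \eqref{euler} is equivalent to
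\begin{equation}\label{covariant}
\partial_\alpha(nu^\alpha)=0,\qquad u^\alpha\partial_\alpha v_\beta+\partial_\beta h=0 .
\end{equation}
From now on $v$ denotes the spatial part, $v^0=\sqrt{h^2+|v|^2}$, $b=v/v^0$, and $D_t=\partial_t+b\cdot\nabla$. Solving \eqref{covariant} for the time derivatives gives
\begin{equation}\label{system}
D_tr+rG^{ij}\partial_iv_j+rq^i\partial_ir=0,\qquad D_tv+a\nabla r=0,
\end{equation}
where, with $a_0=1-\kappa r|b|^2$,
\[
G^{ij}=\frac{\kappa h}{h'a_0v^0}(\delta^{ij}-b^ib^j),\qquad q=-\frac{2\kappa h^2}{a_0(v^0)^3}\,v,\qquad a=\frac{hh'}{v^0}.
\]
These are smooth functions of $U=(r,v)$. Both $a$ and $G$ are positive, and
\begin{equation}\label{structure}
\frac{\partial b^i}{\partial v_j}=\mu G^{ij}+O(r).
\end{equation}

\subsection{Function spaces and control norms}
A \emph{state} is a pair $U=(r,v)$ on a bounded open set $\Omega$ with Lipschitz boundary $\Gamma$, where $r$ is Lipschitz, $r\approx\dist(\cdot,\Gamma)$ and $\sup\kappa r<1$. For $\alpha>-1$ and even $m\geq0$ let
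\[
\|f\|_{X^m_\alpha}^2=\sum_{k\leq m}\int_\Omega r^{\alpha+m}|\nabla^kf|^2\,dx,\qquad \H^m=X^m_{\mu-1}\times X^m_\mu .
\]
The spaces $X^s_\alpha$ and $\H^s$ for other $s>0$ are defined by complex interpolation, and $\bfH^s$ is the set of states with $U\in\H^s$. These are the spaces of \cite{DIT}, with $s=2k$. The threshold called $2k_0+1$ there is
\[
s_0=d+2+\mu .
\]
For $s>s_0$ we shall see that states in $\bfH^s$ are $C^1$ up to the boundary. As in \cite[Definition 2.1]{DIT}, $U_n\to U$ in $\bfH^s$ means that:
\begin{enumerate}[label=(\roman*)]
\item $\Omega_n\triangle\Omega$ lies within distance $o(1)$ of $\Gamma$, and $\|r_n-r\|_{C^1(\Omega_n)}\to0$ for a $C^1$ extension\footnote{The Lipschitz convergence required in \cite{DIT} has to be read in this way. Lipschitz convergence of the extensions by zero would force $\Omega_n=\Omega$ for large $n$.} of $r$;
\item for each $\epsilon>0$ there is a function $W$, smooth near $\overline\Omega$, with $\|U-W\|_{\H^s(\Omega)}\leq\epsilon$ and $\limsup_n\|U_n-W\|_{\H^s(\Omega_n)}\leq\epsilon$.
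\end{enumerate}

To track constants, take a bounded Lipschitz domain $\Omega_*$. Cover its boundary by finitely many cylinders, such that it is a graph in larger concentric cylinders. A family of states is \emph{uniform} if, for some such choice and with the same constants for all members:
\begin{enumerate}[label=(U\arabic*)]
\item $\Omega$ agrees with $\Omega_*$ outside a collar of $\partial\Omega_*$ which is thin compared with the cylinders, and in each larger cylinder $\Omega=\{x_d>\gamma(x')\}$ with $\gamma$ Lipschitz;
\item $r\approx\dist(\cdot,\Gamma)$ and $\kappa r\leq1-c$;
\item $\|\nabla r\|_{L^\infty}+\|v\|_{C^{1/2}}\lesssim1$.
\end{enumerate}
Condition (U3) corresponds to a bound for the control norm $A$ of \cite{DIT}. Implicit constants may depend on the family, on $d,\kappa$ and on the Sobolev indices. The second control norm and the distance functional of \cite{DIT} are, up to the harmless term $1$,
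\begin{gather*}
B=1+\|\nabla v\|_{L^\infty}+\sup_{x,y\in\Omega}\frac{|\nabla r(x)-\nabla r(y)|}{r(x)^{1/2}+r(y)^{1/2}+|x-y|^{1/2}},\\
\D(U_1,U_2)=\int_{\Omega_1\cap\Omega_2}(r_1+r_2)^{\mu-1}(r_1-r_2)^2+(r_1+r_2)^\mu|v_1-v_2|^2\,dx .
\end{gather*}

\subsection{The main results}
A \emph{solution} on $[0,T]$ is a family of states $U(t)$ which satisfies (U2), is Lipschitz in $(t,x)$, and solves \eqref{system} where $r>0$. Here $r$ is extended by zero. ``Smooth'' always means smooth up to the boundary.

\begin{theorem}[Uniqueness and stability]\label{t:unique}
Let $U_1,U_2$ be solutions for which $B$ is bounded. If their initial data agree, then they coincide. If they take values in one uniform family, then
\begin{equation}\label{stability}
\D(U_1,U_2)(t)\lesssim \exp\Big(C\int_0^tB(U_2)\,dt'\Big)\,\D(U_1,U_2)(0).
\end{equation}
\end{theorem}

The next statement, together with the previous one, is the well-posedness theorem \cite[Theorem 1.2]{DIT}.

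\begin{theorem}[Well-posedness]\label{t:lwp}
Let $s>s_0$ be real and $U_*\in\bfH^s$. There is $T>0$ such that all data sufficiently close to $U_*$ in $\bfH^s$ generate a solution $U\in C([0,T];\bfH^s)$. It is unique among solutions with bounded $B$. The map from data to solutions is continuous from $\bfH^s$ to $C([0,T];\bfH^s)$, and it satisfies the weak Lipschitz bound \eqref{stability}.
\end{theorem}

Let $|\cdot|_G$ be the norm of a tensor when all its indices are contracted with $G^{ij}$. Our energy is $E^N=\int_\Omega e\,dx$, where
\begin{equation}\label{energy}
e=r^{\mu+N-1}\Big(|\nabla^Nr|_G^2+\frac ra\cdot\frac{\mu\,|\nabla^Nv|_G^2+N\,|G^{ij}\nabla^{N-1}\partial_iv_j|_G^2}{\mu+N}\Big).
\end{equation}

\begin{theorem}[Energy estimates]\label{t:energy}
Let $N\geq2$ be even. Smooth solutions with values in a uniform family satisfy
\begin{equation}\label{energy-est}
1+E^N\approx\|U\|_{\H^N}^2,\qquad \frac d{dt}E^N\lesssim B\,(1+E^N).
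\end{equation}
\end{theorem}

\begin{theorem}[Continuation]\label{t:cont}
Let $s>s_0$, and let $U\in C([0,T_*);\bfH^s)$ be a solution which stays in a uniform family for $t$ near $T_*$. If $\int_0^{T_*}B\,dt<\infty$, then $U$ continues past $T_*$.
\end{theorem}

Besides the bound on $A$, the uniformity hypothesis here spells out the standing assumptions: the boundary does not degenerate or touch itself, and $c_s$ stays away from one. Theorem~\ref{t:cont} is not needed for Theorem~\ref{t:lwp}.

\subsection{Historical comments}
For non-relativistic gases in three dimensions, regular solutions were constructed in Lagrangian coordinates by Coutand and Shkoller \cite{CS} and by Jang and Masmoudi \cite{JM}. Relativistic a priori estimates followed in \cite{JLM,HSS}. The Eulerian theory is due to Ifrim and Tataru \cite{IT}. It was carried over to the present problem in \cite{DIT}, and to non-isentropic gases by Liu and Luo \cite{LL}. Zhong \cite{Zh} recently treated a viscous relativistic model by Nash--Moser iteration, with loss of derivatives. The spaces, the control norms, the functional $\D$ and the smoothing scale used below all come from \cite{IT,DIT}.

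The closest relative of \eqref{energy} that we know is the Lagrangian energy of \cite{JM}. It also contains a divergence term, and its weight increases with each normal derivative. There, tangential and normal derivatives are weighted differently and the curl is estimated separately. We have not found \eqref{energy}, or the approximation of Section~\ref{s:regular}, in the literature.

The relative energy method goes back to Dafermos \cite{Da} and DiPerna \cite{DP}. Luo, Xin and Zeng \cite{LXZ} applied it to the non-relativistic physical vacuum for $\kappa\leq1$, extending the velocity across the boundary and the density by zero; see also \cite{GJW}. What we add is an extension of $r$ to \emph{negative} values, which lets the relative energy see the gap between two boundaries.

The remaining ideas are familiar. One-sided reproducing formulas are used as in Rychkov \cite{Ry}, and pointwise interpolation as in Maz'ya and Shaposhnikova \cite{MS}. The passage to rough data is nonlinear interpolation \cite{Tar} with Tao's frequency envelopes \cite{Tao}, as in \cite{IT,ABITZ}.

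\subsection{Outline of the paper}
Section~\ref{s:spaces} describes $\bfH^s$ through a dyadic decomposition. Theorems~\ref{t:unique} and~\ref{t:energy} are proved in Sections~\ref{s:unique} and~\ref{s:energy}. Smooth solutions are constructed in Section~\ref{s:regular}, and Section~\ref{s:rough} contains the proofs of Theorems~\ref{t:lwp} and~\ref{t:cont}. From the literature we use only textbook facts on Sobolev spaces, maximal functions and interpolation, and the classical existence theorem recalled in Section~\ref{s:regular}.

\section{Function spaces}\label{s:spaces}

\subsection{Cones and neighborhoods}
For the construction of solutions we also need \emph{truncated states}. These are defined like states, except that $r=\delta>0$ and $\nabla r\neq0$ on $\Gamma$, and $r\approx\delta+\dist(\cdot,\Gamma)$.

In a uniform family of states, truncated or not, each cylinder has a short open convex cone $K$ around $e_d$, with vertex at the origin, such that
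\begin{equation}\label{cone}
x+y\in\Omega,\qquad r(x+y)\approx r(x)+|y|\qquad(x\in\overline\Omega\text{ in the cylinder},\ y\in K).
\end{equation}
Away from the boundary any short cone has this property. We take the cones narrow enough to allow a fixed increase of the Lipschitz constants.

Fix a ball $K'\Subset K$. Let $0<\ell\leq1$, $0\le k<N$, and let $P$ be zero or a polynomial of degree less than $k$. Sobolev's integral representation \cite[\S1.1.10]{Maz} gives
\begin{equation}\label{sobolev}
|\nabla^kf(x)|\lesssim\ell^{-k-d}\int_{x+\ell K'}|f-P|+\int_{\ell K}|y|^{N-k-d}|\nabla^Nf(x+y)|\,dy .
\end{equation}
With $\ell=1$, \eqref{cone} and Cauchy--Schwarz, this yields, uniformly in $\delta$,
\begin{equation}\label{crude}
\|f\|_{C^k(\Omega)}\lesssim\|f\|_{X^N_\alpha}\qquad\text{if }N>2k+d+\alpha .
\end{equation}

There are two ways in which uniformity will be verified. First, let $Y=C^{1,1/2}\times C^1$, and let $U_*$ be a state with a given extension in $Y(\R^d)$. We denote by $\cN_\eta$ the set of states, possibly truncated with $\delta\le\eta$, such that
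\[
\Omega\triangle\Omega_*\subset\{\dist(\cdot,\Gamma_*)\leq\eta\},\qquad\|U-U_*\|_{Y(\Omega)}\leq\eta .
\]
In each cylinder $\partial_dr_*\geq c$ on $\Gamma_*$. For small $\eta$ the function $r$ therefore increases at a definite rate, near $\Gamma$, in all directions close to $e_d$. Hence $\cN_\eta$ is a uniform family, and $B\lesssim1$ on it.

Second, a solution satisfies $|D_tr|\lesssim Br$. The flow of $b$ thus maps $\Omega_{t_0}$ onto $\Omega_t$, and $r$ changes along it by a factor $\exp O(\int_{t_0}^tB)$. If $\int_{t_0}^tB$ is small, this flow is close to the identity in the Lipschitz norm. Then (U1) and (U2) persist from $t_0$ to $t$ with nearly the same constants and cylinders.

\subsection{A dyadic decomposition}
Fix $s>s_0$, put $\sigma=s-s_0$, and fix an even $N\geq s+3$. Let $\rho$ be the signed distance to $\Gamma$, positive in $\Omega$, and set
\[
\rho_j=|\rho|+4^{-j},\qquad\ell_j=2^{-j}\rho_j^{1/2},\qquad
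|g|_j^2=\sum_{k\leq N}\int_{\R^d}\rho_j^\alpha\,\ell_j^{2k}|\nabla^kg|^2\,dx .
\]
For pairs we use $\alpha=\mu-1$ in the first component and $\alpha=\mu$ in the second. Moving $\Gamma$ by $O(4^{-j})$ changes $|\cdot|_j$ into an equivalent norm. For two states we write
\[
\|U-U'\|_\infty=\|r-r'\|_{L^\infty(\R^d)}+\|v-v'\|_{L^\infty(\Omega\cap\Omega')},
\]
with $r,r'$ extended by zero.

\begin{proposition}\label{p:dyadic}
For each $\Omega$ as in {\rm(U1)} there are linear maps $\Delta_j=\Delta_j^\Omega:L^2_{loc}(\Omega)\to C_c^\infty(\R^d)$, $j\geq0$, with $\sum\Delta_jf=f$ in $\Omega$ and the following properties.
\begin{enumerate}[label=\alph*)]
\item $\Delta_jf$ depends only on the values of $f$ in $\Omega_{(j)}=\{\rho\geq c4^{-j}\}$, and
\[
|\Delta_jf|_j^2\lesssim4^{-jm}\sum_{k\leq m}\int_{\Omega_{(j)}}\rho^{\alpha+m}|\nabla^kf|^2\,dx,\qquad 0\le m\le N.
\]
\item $\sum4^{js}|\Delta_jf|_j^2\lesssim\|f\|_{X^s_\alpha}^2$, and $\|\sum g_j\|_{X^s_\alpha}^2\lesssim\sum4^{js}|g_j|_j^2$ for any sequence $g_j$.
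\item In a uniform family, $\|\Delta_j^\Omega U-\Delta_j^{\Omega'}U'\|_{C^N(\R^d)}\leq C_j\|U-U'\|_\infty$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Construction.} Let $\{\zeta_l\}$ be a fixed smooth partition of unity near $\overline\Omega$, subordinate to the cylinders and one interior patch, with cones $K_l$. Choose $\varphi_l\in C_c^\infty(K_l)$ with integral one and vanishing moments of orders $1,\dots,N$. For $n\geq0$ put
\[
A_nf(x)=\sum_l\zeta_l(x)\int\varphi_l(y)f(x+2^{-n}y)\,dy,\qquad L_n=A_n-A_{n-1},\qquad A_{-1}=0 .
\]
If $\rho(x)>-c2^{-n}$, then $L_nf(x)$ involves only points of $\Omega$ at distance $\approx\rho_+(x)+2^{-n}$ from $\Gamma$.

Take Lipschitz functions $\theta,\vartheta\geq0$. We ask that $\theta$ be supported in $[\frac14,4]$ with $\sum_{j\geq0}\theta(4^{-j}t)=1$ for $t\geq1$, and that $\vartheta=1$ on $[-\frac c3,\infty)$ and $\vartheta=0$ on $(-\infty,-\frac{2c}3]$. Let $\chi_{j,n}$ be the mollification at scale $c2^{-n-2}$ of
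\[
\theta\big(4^{n-j}(\rho_++2^{-n})\big)\,\vartheta(2^n\rho).
\]
Then $\sum_j\chi_{j,n}=1$ in $\Omega$ and $|\nabla^k\chi_{j,n}|\lesssim2^{nk}$. On the support of $\chi_{j,n}$,
\begin{equation}\label{support}
\rho_++2^{-n}\approx\rho_j\approx4^{j-n},\qquad\ell_j\approx2^{-n}.
\end{equation}
Define $\Delta_j=\sum_n\chi_{j,n}L_n$. By \eqref{support} this is a finite sum whose terms have boundedly overlapping supports. On compact subsets of $\Omega$ we have $j=n+O(1)$, so $\sum\Delta_jf=\lim A_nf=f$ in $L^2_{loc}(\Omega)$. Part c) holds because $\|\rho-\rho'\|_{L^\infty}\lesssim\|r-r'\|_{L^\infty}$ and $\chi_{j,n}$ depends on $\rho$ in a Lipschitz way.

\emph{Analysis.} For $n\geq1$ the kernels of $L_n$ have vanishing moments up to order $N$. They are therefore sums of derivatives of order $N+1$ of test functions supported in the same cones. So for $k,m\leq N$, the function $2^{-nk}\nabla^kL_nf$ is a finite sum of bounded multiples of $2^{-nm}\psi_n*\nabla^mf$, where $\psi_n=2^{nd}\psi(2^n\cdot)$ and $\psi\in C_c^\infty$ has mean zero. On the support of $\chi_{j,n}$ these convolutions see only a layer $\Lambda_{j-n}\subset\Omega_{(j)}$ in which $\rho\approx4^{j-n}$. Hence
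\[
4^{jm}|\Delta_jf|_j^2\lesssim\sum_{n\geq1}\sum_\psi4^{(j-n)(\alpha+m)}\|\psi_n*(\mathbf 1_{\Lambda_{j-n}}\nabla^mf)\|_{L^2}^2+R_j .
\]
The term $R_j$ comes from $n=0$. It vanishes unless $j=O(1)$, and is bounded by $\int_{\Omega_{(j)}}|f|^2$. This proves a). By Plancherel, $\sum_n\|\psi_n*g\|_{L^2}^2\lesssim\|g\|_{L^2}^2$. Summing first with $j-n$ fixed, we obtain the first bound in b) with any even $m\leq N$ in place of $s$.

\emph{Synthesis.} Let $m$ be even, $2\leq m\leq N-2$, and write $\|g\|_{(k)}=\|\rho^{(\alpha+k)/2}\nabla^kg\|_{L^2(\Omega)}$. Then $\|g\|_{(k)}\leq2^{jk}|g|_j$ for $1\le k\le N$. For $i\leq j$, one integration by parts gives
\begin{align*}
\Big|\int_\Omega\rho^{\alpha+m}\nabla^mg_i\cdot\nabla^mg_j\Big|
&\lesssim\|g_j\|_{(m-1)}\big(\|g_i\|_{(m+1)}+\|\rho^{(\alpha+m-1)/2}\nabla^mg_i\|_{L^2(\Omega)}\big)\\
&\lesssim2^{i-j}\cdot2^{im}|g_i|_i\cdot2^{jm}|g_j|_j ,
\end{align*}
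where we used $\rho^{\alpha+m-1}\leq4^i\rho_i^{\alpha+m}$. Schur's test now bounds the derivatives of order $m$ of $\sum g_j$. Those of order $k<m$ contribute at most $C\sum2^{jk}|g_j|_j$. This is the second bound in b), with $m$ in place of $s$.

Both bounds pass to real $s$ by complex interpolation of weighted $\ell^2$ spaces.
\end{proof}

The weight $\rho_j$ is essentially constant on balls of radius $c\ell_j$. Sobolev's inequality on these balls gives $|\nabla^kg|\lesssim\ell_j^{-k-d/2}\rho_j^{-\alpha/2}|g|_j$ for $k\leq2$. Since $\rho_j\geq4^{-j}$, on bounded sets this is at most $C2^{j(2k+d+\alpha)}|g|_j$ for $k=1,2$, and at most $C2^{j(d+\mu)}|g|_j$ for $k=0$. For pairs we conclude that
\begin{equation}\label{bernstein}
\|g\|_{L^\infty}\lesssim2^{j(s_0-2)}|g|_j,\qquad\|g\|_Y\lesssim2^{js_0}|g|_j .
\end{equation}

\subsection{The state space}
For a state $U$ put
\[
c_j(U)=2^{js}|\Delta_jU|_j,\qquad\bar c_j(U)=\sum_i2^{-|i-j|}c_i(U).
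\]
By Proposition~\ref{p:dyadic}, both sequences have $\ell^2$ norm comparable to $\|U\|_{\H^s}$. If this is finite, then by \eqref{bernstein} the series $\widetilde U=\sum\Delta_jU$ converges in $Y(\R^d)$ to an extension of $U$. Part c) gives, in a uniform family and for every $J$,
\begin{equation}\label{cont}
\|\widetilde U-\widetilde U'\|_Y\leq C_J\|U-U'\|_\infty+C2^{-J\sigma}\big(\|U\|_{\H^s}+\|U'\|_{\H^s}\big).
\end{equation}

\begin{lemma}\label{l:topology}
Let $U_n,U\in\bfH^s$. Then $U_n\to U$ in $\bfH^s$ if and only if these states eventually lie in one uniform family, $\|U_n-U\|_\infty\to0$, and the sequences $(c_j(U_n))_j$ have uniformly small tails in $\ell^2$.
\end{lemma}

\begin{proof}
Assume that $U_n\to U$. Condition (i) gives (U1) and (U2) for large $n$. Condition (ii) and the embedding $\H^s\subset Y$ give (U3) and $\|U_n-U\|_\infty\to0$. With $W$ as in (ii), part a) shows that
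\[
c_j(U_n)\leq2^{js}|\Delta_j^{\Omega_n}(U_n-W)|_j+C_W2^{j(s-N)}.
\]
By b), the tails are uniformly small.

Conversely, the three conditions bound $\|U_n\|_{\H^s}$, so (i) follows from \eqref{cont}. For (ii) take $W=\sum_{j\leq J}\Delta_j^\Omega U$. By b) and c),
\[
\|U_n-W\|_{\H^s(\Omega_n)}\lesssim C_J\|U_n-U\|_\infty+\Big(\sum_{j>J}c_j(U_n)^2\Big)^{1/2}.
\]
The same bound holds for $U$ in place of $U_n$, and we take $J$ large.
\end{proof}

\subsection{Regularization}
The next two lemmas say that regularity in $\H^s$ amounts to being well approximated, in the distance $\D$, by states which are not too large in $\H^N$.

\begin{lemma}\label{l:reg}
Let $U$ lie in a uniform family, with $\|U\|_{\H^s}\leq M$. For $j\geq j_0(M)$, restrict $U^j=\sum_{i\leq j}\Delta_iU$ to the part $\Omega^j$ of $\{r^j>0\}$ near $\overline\Omega$. These are smooth states in a uniform family, $\|U^j\|_{\H^s}\lesssim M$, and, with $U^\infty=U$,
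\begin{equation}\label{reg}
2^{-jN}\|U^j\|_{\H^N}+\D(U^j,U^k)^{1/2}\lesssim2^{-js}\,\bar c_j(U),\qquad j\leq k\leq\infty .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{bernstein}, $U^j-\widetilde U$ is $O(M2^{-j\sigma})$ in $Y$ and $O(M2^{-j(2+\sigma)})$ in $L^\infty$. In each cylinder $\partial_d\tilde r\gtrsim1$ on a collar of $\Gamma$ whose width depends only on $M$. So for large $j$, the boundary $\Gamma^j$ is a smooth graph within $4^{-j}$ of $\Gamma$, and (U1), (U2) hold for $U^j$ with nearly the constants of $U$. For $i\leq j$ the norms $|\cdot|_i$ of $\Omega$ and $\Omega^j$ are equivalent, so b) gives the $\H^s$ bound. As $r^j\lesssim\rho_i$ in $\Omega^j$, we also have $\|U^j\|_{\H^N}\lesssim\sum_{i\leq j}2^{iN}|\Delta_iU|_i$.

Now let $j<i\leq k$, and let $g$ be a component of $\Delta_iU$. We claim that
\[
\int_{\Omega^j\cap\Omega^k}(r^j+r^k)^\alpha|g|^2\lesssim4^{(i-j)\mu}|g|_i^2 .
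\]
If $\alpha\geq0$, use $r^j+r^k\lesssim\rho_j\leq4^{i-j}\rho_i$. If $\alpha<0$, bound the weight by $(r^k)^\alpha$. This is $O(\rho_i^\alpha)$ except within $\tau=4^{-i}$ of $\Gamma^k$. In that layer apply $\int_0^\tau t^\alpha|g|^2\lesssim\tau^\alpha\int_0^\tau(|g|^2+\tau^2|g'|^2)$ on vertical lines. This proves the claim. Since $N-s\geq1$ and $s-\mu\geq1$, summation in $i$ gives \eqref{reg}.
\end{proof}

\begin{lemma}\label{l:converse}
In a uniform family,
\begin{equation}\label{sup}
\|r-r'\|_{L^\infty}^{s_0}+\|v-v'\|_{L^\infty(\Omega\cap\Omega')}^{2s_0}\lesssim\D(U,U')\lesssim\|U-U'\|_\infty .
\end{equation}
If $\D(U,U')^{1/2}\leq M2^{-js}$ and $j\geq j_1(M)$, then $r\approx r'$ in $\Omega_{(j)}$, and
\[
c_j(U)\lesssim2^{js}\big(\D(U,U')^{1/2}+2^{-jN}\|U'\|_{\H^N}\big).
\]
\end{lemma}

\begin{proof}
The upper bound in \eqref{sup} is immediate. Suppose that $|r-r'|=\epsilon$ at $x$. If $x$ lies in only one domain, move it upward to the boundary of the other one; by \eqref{cone}, still $|r-r'|\gtrsim\epsilon$. Then $|r-r'|\gtrsim\epsilon$ on $x+c\epsilon K\subset\Omega\cap\Omega'$. On this cone $(r+r')^{\mu-1}\gtrsim(r+r')^\mu\gtrsim\epsilon^\mu$, so $\D\gtrsim\epsilon^{s_0}$. For $v$, use the cone $x+c\epsilon^2K$ in the same way.

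Under the second hypothesis $\|r-r'\|_{L^\infty}\lesssim_M4^{-js/s_0}$, which is $o(4^{-j})$. Thus $\Omega_{(j)}\subset\Omega'$ and $r\approx r'$ there. Now apply a) to $U-U'$ with $m=0$, and to $U'$ with $m=N$.
\end{proof}

\section{The uniqueness theorem}\label{s:unique}

Two solutions which agree at some time lie in one uniform family for a short time afterwards, and by \eqref{sup} the functional $\D$ vanishes only on equal states. It therefore suffices to prove \eqref{stability}. In this section $B=B(U_2)$.

\subsection{Extension across the boundary}

\begin{lemma}\label{l:ext}
The solution $U_2$ has an extension $(R,V)$ to $[0,T]\times\R^d$, with $R>-\mu$ and $|\nabla_{t,x}(R,V)|\lesssim B$, such that outside its domain $\Omega_t$ we have $-R\approx\min\{1,\dist(\cdot,\Omega_t)\}$ and
\begin{equation}\label{ext}
|\bar D_tR|\lesssim B|R|,\qquad|\bar D_tV+a(R,V)\nabla R|\lesssim B|R|^{1/2}.
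\end{equation}
Here $\bar D_t=\partial_t+b(R,V)\cdot\nabla$. Moreover $V$ is bounded in $C^{1/2}_x$.
\end{lemma}

\begin{proof}
Write $U_2=(r,v)$. For $x$ below the graph $\gamma(t,x')$ in the $l$-th cylinder, put
\[
\xi=\gamma-x_d,\qquad x^*=x+\xi e_d,\qquad\Sigma(x)=x+2\xi e_d,\qquad(R_l,V_l)=(-r,v)\circ\Sigma .
\]
Let $(R,V)$ be obtained by gluing these functions with a fixed partition of unity, using the constant $(-\mu/2,0)$ far from $\Omega_t$. Only \eqref{ext} near the boundary needs proof.

Let $\lambda=\min\{B\xi,\xi^{1/2}\}$. The values $(R,V)(x)$, $(R_l,V_l)(x)$ and $U_2(\Sigma(x))$ are all $U_2(x^*)+O(\lambda)$, and their first components are $O(\xi)$. In particular, terms in which the partition of unity is differentiated are acceptable in \eqref{ext}.

The boundary moves with velocity $b$, so $(\partial_t+b(U_2(x^*))\cdot\nabla)\xi=0$ almost everywhere. Hence $\bar D_t\xi=O(\lambda)$ and $\bar D_t\Sigma=b(U_2)\circ\Sigma+O(\lambda)$. The chain rule and \eqref{system} give
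\[
\bar D_tR_l=O(B\xi),\qquad\bar D_tV_l=-(a\nabla r)\circ\Sigma+O(B\lambda).
\]
By the definition of $B$, the gradient $\nabla r$ has a boundary trace, and $\nabla r\circ\Sigma=\nabla r(x^*)+O(B\xi^{1/2})$. Since $r$ vanishes on the graph, $\nabla r(x^*)=-\partial_dr(x^*)\nabla\xi$. Therefore
\[
\nabla R_l=-\nabla r\circ\Sigma-2(\partial_dr\circ\Sigma)\nabla\xi=\nabla r(x^*)+O(B\xi^{1/2}),
\]
and \eqref{ext} follows.
\end{proof}

\subsection{The relative energy}
We regard $n$ and $p$ as functions of $h$, and set them equal to zero for $h\leq1$. Thus $p'=n$ everywhere, and $n'\approx(h-1)^{\mu-1}$ for $h>1$. Let $h,u,n,p$ be the quantities of $U_1$, with $r_1=0$ in the vacuum, and let $\bar h,\bar u,\bar n,\bar p$ be those of $(R,V)$. Define
\begin{gather*}
w=-u^\alpha\bar u_\alpha\geq1,\qquad
\Pi=\bar p-p-n(\bar h-h)=\int_{\bar h}^h(\xi-\bar h)\,n'(\xi)\,d\xi,\\
Q^\alpha=n(hw-\bar h)u^\alpha+(\bar p-p)\bar u^\alpha .
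\end{gather*}
From the integral formula,
\begin{equation}\label{Pi}
\Pi\approx(r_1+R)^{\mu-1}(r_1-R)^2\quad\text{if }R\geq0,\qquad\Pi\approx r_1^\mu(r_1+|R|)\quad\text{if }R\leq0 .
\end{equation}

\begin{lemma}\label{l:Q}
Almost everywhere, $Q^0\approx\Pi+r_1^\mu|v_1-V|^2$ and $|\partial_\alpha Q^\alpha|\lesssim BQ^0$.
\end{lemma}

\begin{proof}
We have
\[
Q^0=\bar u^0\Pi+nhu^0(w-1)+n(h-\bar h)(u^0-\bar u^0).
\]
The function $n(\xi)\xi^{-\theta}$ is nondecreasing for $\theta=1/\sup c_s^2>1$. On the relevant compact range of positive $\xi$, this gives $|n(\xi)-n|\geq n|(\xi/h)^\theta-1|\geq(1+c)n|\xi-h|/h$. Integrating,
\begin{equation}\label{Pi-low}
2h\,\Pi\geq(1+c)\,n(h-\bar h)^2 .
\end{equation}
With $x=u^0$ and $y=\bar u^0$ we also have $w\geq xy-\sqrt{(x^2-1)(y^2-1)}\geq\frac12(\frac xy+\frac yx)$. That is, $(u^0-\bar u^0)^2\leq2u^0\bar u^0(w-1)$. So the third term of $Q^0$ is at most $(1+c)^{-1/2}$ times the sum of the first two in absolute value, and $Q^0\approx\Pi+n(w-1)$. Since $w-1\approx|u-\bar u|^2$, the first claim follows with the help of \eqref{Pi-low}.

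For the second claim, denote $\bar u^\alpha\partial_\alpha$ by a dot. The conservation laws for $U_1$ give
\[
\partial_\alpha Q^\alpha=-nhu^\alpha u^\beta\partial_\alpha\bar u_\beta-nu^\alpha\partial_\alpha\bar h+\bar n\dot{\bar h}+(\bar p-p)\partial_\alpha\bar u^\alpha .
\]
Write $u=w\bar u+z$. Then $z$ is orthogonal to $\bar u$, and $|z|^2\lesssim w-1$. With $\mathcal E_\beta=(\bar h\bar u_\beta)\dot{}+\partial_\beta\bar h$, the identity becomes
\begin{align*}
-\partial_\alpha Q^\alpha={}&nhz^\alpha z^\beta\partial_\alpha\bar u_\beta+n(hw-\bar h)z^\beta\dot{\bar u}_\beta+n(w-1)\dot{\bar h}\\
&+nz^\beta\mathcal E_\beta+\big[(n-\bar n)\dot{\bar h}+(p-\bar p)\partial_\alpha\bar u^\alpha\big].
\end{align*}
The first line is $O(BQ^0)$ by \eqref{Pi-low}.

Where $R>0$, the equations \eqref{covariant} give $\mathcal E=0$ and $\dot{\bar h}=-\phi(\bar h)\partial_\alpha\bar u^\alpha$. Here $\phi=n/n'=c_s^2h$ is a smooth function of $h$. The bracket then equals
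\[
\partial_\alpha\bar u^\alpha\int_{\bar h}^h\big(\phi(\xi)-\phi(\bar h)\big)n'(\xi)\,d\xi=O(B\Pi).
\]

Where $R<0$, we have $\bar n=\bar p=0$. The spatial part of $\mathcal E$ is $\bar u^0(\bar D_tV+a\nabla R)$, and $\bar u^\beta\mathcal E_\beta=0$. So \eqref{ext} gives $|\mathcal E|\lesssim B|R|^{1/2}$ and $|\dot{\bar h}|\lesssim B|R|$. The second line is then bounded by $CB(n|z|^2+n|R|+p)$, which is $O(BQ^0)$ by \eqref{Pi}.
\end{proof}

The current $Q$ belongs to $W^{1,1}$, because $\mu>0$, and it has compact support in $x$. By Gronwall's inequality, $\int Q^0dx$ grows at most by the factor $\exp(C\int B)$.

\subsection{Comparison with the distance functional}
To finish the proof of Theorem~\ref{t:unique}, we check that $\int Q^0dx\approx\D$. Let $\mathfrak d$ be the integrand of $\D$. Outside the cylinders $Q^0\approx\mathfrak d$, so it suffices to compare the integrals over one vertical line in a cylinder. Let $g$ be the gap between the two boundaries on this line, and let $\tau$ be the height above the upper one.

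For $\tau<-g$ neither integral has a contribution. For $\tau>g$ we have $r_1\approx r_2$, hence $Q^0\approx\mathfrak d$. For $|\tau|<g$, both densities are at most $C(g^{\mu+1}+g^\mu|v_1-V|^2)$. By the $C^{1/2}$ bounds, their integrals over this range are
\[
\lesssim g^{\mu+2}+\int_g^{2g}g^\mu|v_1-v_2|^2\,d\tau .
\]
The last term is controlled by the range $\tau>g$. Finally, for $0<\tau<cg$ we have $|r_1-r_2|\approx r_1+r_2\approx g$, so both densities are $\gtrsim g^{\mu+1}$ there. Thus each of the two integrals controls $g^{\mu+2}$ as well. \qed

\section{Energy estimates for solutions}\label{s:energy}

In preparation for the next section, we work with the slightly more general system
\begin{equation}\label{sink}
D_tr+rG^{ij}\partial_iv_j+rq^i\partial_ir=-\epsilon,\qquad D_tv+a\nabla r=0\qquad\text{in }\Omega_t=\{r>\delta\}.
\end{equation}
Theorem~\ref{t:energy} is the case $\epsilon=\delta=0$ of the following result.

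\begin{proposition}\label{p:energy}
Let $N\geq2$ be even, and let $U$ be a smooth solution of \eqref{sink} with values in a uniform family. Assume that $C_N(B\delta+\delta^{1/2})\leq\epsilon\leq1$, with $C_N$ large enough. Then \eqref{energy-est} holds, with constants independent of $\epsilon$ and $\delta$.
\end{proposition}

\subsection{Pointwise bounds and coercivity}
Put $\beta=\mu+N$. Let $\mathcal M$ be the Hardy--Littlewood maximal operator, and define
\[
\Theta=r^{-\frac{\beta-1}2}\mathcal M\Big(\mathbf 1_\Omega\,r^{\frac{\beta-1}2}\big(|\nabla^Nr|+r^{1/2}|\nabla^Nv|\big)\Big).
\]
Then $|\nabla^Nr|+r^{1/2}|\nabla^Nv|\leq\Theta$, and the maximal theorem gives
\begin{equation}\label{maximal}
\int_\Omega r^{\beta-1}\Theta^2\,dx\lesssim E^N .
\end{equation}

\begin{lemma}\label{l:point}
For each $x\in\Omega$ there is $\ell\in(0,1]$ such that, with $\omega=(r(x)+\ell)^{1/2}$ and $\lambda=\min\{1,B\ell\}$, we have at $x$
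\[
|\nabla^kU|\lesssim\lambda\ell^{-k}\ \ (1\leq k<N),\qquad|\nabla^kr|\lesssim\omega\lambda\ell^{-k}\ \ (2\leq k<N),\qquad\omega\lambda\ell^{-N}\lesssim1+\Theta .
\]
\end{lemma}

\begin{proof}
Let $0<\ell\leq1$, so that $\ell\leq\omega$. On $x+\ell K$ the function $v$ differs from $v(x)$ by $O(\lambda)$. The function $r$ differs from its first order Taylor polynomial by $O(\ell\min\{1,B\omega\})=O(\omega\lambda)$. We insert this in \eqref{sobolev}, and split the last integral there dyadically in $|y|$. Since $r(x+y)\gtrsim r(x)+|y|$, we obtain for $k<N$
\[
\omega|\nabla^kv|\lesssim\ell^{-k}(\omega\lambda+\ell^N\Theta)\ \ (k\geq1),\qquad|\nabla^kr|\lesssim\ell^{-k}(\omega\lambda+\ell^N\Theta)\ \ (k\geq2).
\]
The quantity $\omega\lambda\ell^{-N}$ is continuous in $\ell$ and tends to infinity as $\ell\to0$. If it is at least $\Theta$ at $\ell=1$, take $\ell=1$. Otherwise choose $\ell$ so that it equals $\Theta$. The lemma follows, as $\omega\lesssim1$ and $|\nabla r|\lesssim1\leq\lambda/\ell$.
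\end{proof}

In particular $|\nabla^kr|+r^{1/2}|\nabla^kv|\lesssim1+\Theta$ for all $k\leq N$. Together with \eqref{maximal} and $\|U\|_{\H^N}\gtrsim1$, this proves that $1+E^N\approx\|U\|_{\H^N}^2$.

\subsection{The energy identity}
Introduce the symmetric tensors
\[
S=\nabla^Nr,\qquad S_j=\nabla^{N-1}\partial_jr,\qquad W_j=\nabla^Nv_j,\qquad Z=G^{ij}\nabla^{N-1}\partial_iv_j .
\]
We apply $\nabla^N$ to \eqref{sink}. The constant $\epsilon$ disappears, and by \eqref{structure} we obtain
\begin{equation}\label{differentiated}
\begin{gathered}
D_tS+rq^i\partial_iS+rG^{ij}\partial_iW_j+\mu G^{ij}\partial_ir\,W_j+N\Sym(\nabla r\otimes Z)=F,\\
D_tW_j+a\,\partial_jS=F_j,\qquad D_tZ+aG^{ij}\partial_iS_j=F' .
\end{gathered}
\end{equation}
Here $\Sym$ is the average over permutations of the indices. We claim that
\begin{equation}\label{errors}
|F|+r^{1/2}\big(|F_j|+|F'|\big)\lesssim B(1+\Theta).
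\end{equation}

Up to a bounded coefficient, each term of $F$ has the form
\[
\nabla^{k_0}r\,\nabla^{k_1}U\cdots\nabla^{k_l}U,\qquad k_0+\dots+k_l=N+1,\quad k_0\geq0,\quad k_1,\dots,k_l\geq1,
\]
with all orders at most $N$. The terms $\nabla r\,\nabla^Nv$ without an additional factor $r$ are exactly those displayed in \eqref{differentiated}. The other terms with a factor of order $N$ are $\nabla^Nr\,\nabla U$ and $r\nabla^Nv\,\nabla U$, and these are $O(B\Theta)$.

Suppose next that all orders are less than $N$. If $k_0\geq2$, then $l\geq1$. If $k_0\leq1$, then $l\geq2$, and $|\nabla^{k_0}r|\lesssim\omega\ell^{-k_0}$. In either case Lemma~\ref{l:point} bounds the product by
\[
C\omega\lambda^2\ell^{-N-1}\leq CB\,\omega\lambda\ell^{-N}\lesssim B(1+\Theta).
\]
Each term of $F_j$ and $F'$ is a product of at least two derivatives of $U$, of total order $N+1$ and of orders at most $N$. Since $r^{1/2}\leq\omega$, the same two arguments apply. This proves \eqref{errors}.

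Let $\la\cdot,\cdot\ra$ be the inner product defined by $G$, and let $\simeq$ denote equality up to $O(Br^{\beta-1}(1+\Theta)^2)$. Derivatives of $G$, $a$ and $q$ produce only such errors. Because derivatives commute,
\[
\la S,\Sym(\nabla r\otimes Z)\ra=G^{ij}\partial_ir\la S_j,Z\ra,\qquad r^\beta G^{ij}\la S,\partial_iW_j\ra\simeq r^\beta G^{ij}\la S_j,\partial_iZ\ra .
\]
The second relation gives two ways of writing the divergence term in the equation for $S$. \emph{We use them in the proportion $\mu:N$.} Each part then absorbs one of the two terms containing $\nabla r$:
\[
r^{\beta-1}\la S,D_tS\ra\simeq-\tfrac12\partial_i\big(r^\beta q^i\la S,S\ra\big)-\tfrac\mu\beta G^{ij}\la S,\partial_i(r^\beta W_j)\ra-\tfrac N\beta G^{ij}\la S_j,\partial_i(r^\beta Z)\ra .
\]
The other two equations in \eqref{differentiated} give
\[
\frac{r^\beta}{\beta a}\Big(\mu G^{ij}\la W_i,D_tW_j\ra+N\la Z,D_tZ\ra\Big)\simeq-\tfrac\mu\beta G^{ij}\la\partial_iS,r^\beta W_j\ra-\tfrac N\beta G^{ij}\la\partial_iS_j,r^\beta Z\ra .
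\]
The sum of the right hand sides is $\simeq-\frac12\partial_i\Phi^i$, where
\[
\Phi^i=r^\beta\Big(q^i\la S,S\ra+\tfrac{2\mu}\beta G^{ij}\la S,W_j\ra+\tfrac{2N}\beta G^{ij}\la S_j,Z\ra\Big),\qquad|\Phi|\lesssim r^{1/2}e .
\]
The weights in $e$ are positive powers of $r$, and $D_tr=-\epsilon+O(Br)$. So when $D_t$ falls on them, we get a nonpositive term and an admissible error. Altogether,
\[
\partial_te+\partial_i(eb^i+\Phi^i)\leq CBr^{\beta-1}(1+\Theta)^2 .
\]
Integrating over $\{r>\delta\}$ and using \eqref{maximal}, we arrive at
\[
\frac d{dt}E^N\leq CB(1+E^N)+\int_{\Gamma_t}\frac{e\,D_tr+\Phi\cdot\nabla r}{|\nabla r|}.
\]
The last numerator is at most $e\,(-\epsilon+CB\delta+C\delta^{1/2})\leq0$. This proves Proposition~\ref{p:energy}. \qed

\section{Construction of regular solutions}\label{s:regular}

For $0<r<\mu$ the system \eqref{sink} is hyperbolic, with symmetrizer $\operatorname{diag}(r^{-1},a^{-1}G)$. We use the classical theorem for such systems on $\R^d$; see \cite{Ka} and \cite[Chapter 2]{Maj}. Suppose that the data are smooth, are constant outside a compact set, and take values in a compact subset of the region of hyperbolicity. Suppose also that the source is smooth and compactly supported, and let $N>\frac d2+1$. Then there is a smooth solution on an interval $[0,\tau]$. Both $\tau^{-1}$ and the $H^N$ size of the solution are bounded in terms of that compact subset, the source, and the $H^N$ size of the data. Sizes are measured after subtracting the constant.

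\begin{proposition}\label{p:smooth}
Every smooth state is the initial value of a smooth solution of \eqref{system}. If a smooth solution on $[0,T)$ stays in a uniform family and $\int_0^TB\,dt<\infty$, then it continues smoothly past $T$.
\end{proposition}

\begin{proof}
Extend the given state $U_*$ smoothly, and fix $\eta$ so that $\cN_\eta$ is uniform. For small $\epsilon>0$ put $\delta=\epsilon^3$. We solve \eqref{sink}, taking as data the restriction of $U_*$ to $\{r_*>\delta\}\cap\Omega_*$. The sound speed at the boundary is now $O(\delta^{1/2})$, which is much smaller than the speed $\approx\epsilon$ at which the gas crosses it. This is why no boundary condition is needed.

\emph{One step.} Fix a large even $N$, and suppose that $U(t_0)$ is a smooth truncated state in $\cN_{\eta/2}$. Its $H^N(\Omega_{t_0})$ norm is at most $C_\delta\|U(t_0)\|_{\H^N}$. Extend it to $\R^d$ by Stein's operator \cite[Chapter VI]{St}. Since $|\nabla r|\gtrsim1$ on $\Gamma_{t_0}$, we can cut off the extension to the constant $(\delta/2,0)$ outside a thin collar, in such a way that $\delta/2\leq r<\delta$ outside $\overline\Omega_{t_0}$. Apply the classical theorem, with the source cut off far away, and restrict the solution to $\{r>\delta\}$. This continues $U$ within $\cN_\eta$ for a time depending only on $\epsilon$ and on a bound for $\|U(t_0)\|_{\H^N}$.

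\emph{Uniform bounds.} As long as $U$ stays in $\cN_\eta$ and $t\leq1$, we have $B\lesssim1$. Proposition~\ref{p:energy} then bounds any given norm $\|U\|_{\H^N}$, uniformly for small $\epsilon$. By \eqref{crude} and the equations, the same holds for each space-time derivative of $U$. Since $D_tr<0$ on the boundary, backward particle paths remain in $\{r>\delta\}$. Integrating along them, we get $\|U(t)-U_*\|_{C^2(\Omega_t)}\lesssim t$. In particular $|r_*|\lesssim\delta+t$ on $\Gamma_t$. Thus $U(t)\in\cN_{\eta/2}$ for $t\leq T_0$, with $T_0>0$ independent of $\epsilon$. Finitely many steps therefore reach $T_0$.

\emph{The limit.} Let $\epsilon\to0$. By Arzel\`a--Ascoli, along a subsequence the functions $(r-\delta)_+$ converge uniformly, and all derivatives of $U$ converge on compact subsets of the limiting domain. The limit lies in $\cN_\eta$, has bounded derivatives of every order, and solves \eqref{system} with data $U_*$.

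For the second assertion, Theorem~\ref{t:energy} and \eqref{crude} bound all derivatives on $[0,T)$. So $U(t)$ tends to a smooth state as $t\to T$, and we restart from it.
\end{proof}

\section{Rough solutions and continuous dependence}\label{s:rough}

We return to the exponents $s$, $\sigma$ and $N$ of Section~\ref{s:spaces}.

\subsection{Proof of Theorem~\ref{t:lwp}}
Define $\cN_\eta$ using the extension $\widetilde U_*$, with $\eta$ small enough to make it uniform. Fix $M>\|U_*\|_{\H^s}$. We consider data $U_0\in\cN_\eta$ with $\|U_0\|_{\H^s}\leq M$ and $\|U_0-U_*\|_\infty\leq\eta'$. By Lemma~\ref{l:topology} and \eqref{cont}, this includes all data close to $U_*$ in $\bfH^s$.

\medskip
\noindent\emph{1. Regularization of the data.} Let $U_0^k$ be given by Lemma~\ref{l:reg}, and put $\bar c_j=\bar c_j(U_0)$. By that lemma and \eqref{cont}, we can choose $\eta'$ small and $j_0$ large so that
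\begin{equation}\label{start}
U_0^k\in\cN_{\eta/4},\qquad\|\widetilde{U_0^k}-\widetilde U_*\|_Y\leq\eta/4\qquad(k\geq j_0).
\end{equation}
Let $U^k$ be the corresponding smooth solutions.

\medskip
\noindent\emph{2. A common lifespan.} Fix $J\geq j_0$. Consider an interval $[0,T']\subset[0,1]$ on which all $U^k$ with $j_0\leq k\leq J$ exist and lie in $\cN_\eta$. There $B\lesssim1$, so Theorems~\ref{t:unique} and~\ref{t:energy} propagate \eqref{reg}:
\begin{equation}\label{propagated}
2^{-jN}\|U^j(t)\|_{\H^N}+\D(U^j,U^k)(t)^{1/2}\lesssim2^{-js}\bar c_j,\qquad j_0\leq j\leq k\leq J .
\end{equation}
Let $j_1\geq j_0$ be large, depending on $M$. For $j_1\leq j\leq k$, Lemma~\ref{l:converse} gives $c_j(U^k(t))\lesssim\bar c_j$. For $j>k$, Proposition~\ref{p:dyadic}a) gives $c_j(U^k(t))\lesssim2^{(k-j)(N-s)}\bar c_k$. The remaining terms, with $j<j_1$, are bounded because $U^k$ is. Hence
\[
\|U^k(t)\|_{\H^s}\leq M',
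\]
with $M'$ independent of $k$, $J$ and $T'$.

The equations also give $\|U^k(t)-U_0^k\|_\infty\lesssim t$. By \eqref{cont} and \eqref{start}, there is $T=T(M')\in(0,1]$ such that $U^k(t)\in\cN_{\eta/2}$ for $t\leq\min\{T,T'\}$. The norm defining $\cN_\eta$ is continuous in time along smooth solutions, since $\widetilde U_*$ is a limit of smooth functions in $Y$. A continuity argument using Proposition~\ref{p:smooth} now shows that we may take $T'=T$, for every $J$.

\medskip
\noindent\emph{3. The limit.} By \eqref{propagated} and \eqref{sup}, the sequence $U^k(t)$ is Cauchy for $\|\cdot\|_\infty$, uniformly in $t$. By \eqref{cont} the extensions converge in $Y$. The limit, restricted to the limiting domain, is a solution $U$ with data $U_0$ and with values in $\cN_\eta$. Theorem~\ref{t:unique} gives its uniqueness and the weak Lipschitz bound. Applied to $U$ and $U^j$, the same theorem shows that \eqref{propagated} also holds with $U$ in place of $U^k$. By Lemma~\ref{l:converse},
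\begin{equation}\label{envelope}
c_j(U(t))\lesssim\bar c_j(U_0),\qquad j\geq j_1,\quad0\leq t\leq T .
\end{equation}
In particular $U(t)\in\bfH^s$.

\medskip
\noindent\emph{4. Continuity.} Let $U_{0,n}\to U_0$ in $\bfH^s$ and $t_n\to t$. By Lemma~\ref{l:topology} the sequences $(c_j(U_{0,n}))_j$ have uniformly small tails, and then so do $(\bar c_j(U_{0,n}))_j$. By \eqref{envelope} the same is true of $(c_j(U_n(t_n)))_j$. Moreover $\|U_n(t_n)-U(t)\|_\infty\to0$, by \eqref{stability}, \eqref{sup} and the Lipschitz bound in time. Lemma~\ref{l:topology} gives $U_n(t_n)\to U(t)$ in $\bfH^s$. This proves both continuity in time and continuous dependence, uniformly on $[0,T]$. \qed

\subsection{Proof of Theorem~\ref{t:cont}}
Enlarge the given family to $\mathcal F$, by relaxing the constants in (U1) and (U2) by a fixed amount and replacing the one in (U3) by a large $C_1$. Take $t_0$ near $T_*$. For large $j$, let $U^j$ be the smooth solution whose data at $t_0$ is the regularization of $U(t_0)$. Suppose that on $[t_0,t]$
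\begin{equation}\label{boot}
U^j\in\mathcal F,\qquad\int_{t_0}^tB(U^j)\,dt'\leq\epsilon_0 .
\end{equation}
Theorems~\ref{t:unique} and~\ref{t:energy} then give, with $M$ independent of $j$ and $t$,
\begin{equation}\label{near}
2^{-jN}\|U^j(t)\|_{\H^N}+\D(U^j,U)(t)^{1/2}\leq M2^{-js}\bar c_j(U(t_0)).
\end{equation}
We claim that for large $j$ this implies (U3) for $U^j(t)$ with a constant $C_0$, and also $B(U^j(t))\leq C_0B(U(t))$, where $C_0$ does not depend on $C_1$.

Form $\rho_i$, $\ell_i$ and $\Delta_i$ from the domain of $U^j(t)$, and let $P=\sum_{i\leq j}\Delta_i$. By Lemma~\ref{l:converse}, $PU$ is defined for large $j$. By Proposition~\ref{p:dyadic}a), \eqref{bernstein} and \eqref{near},
\[
U^j-PU=\sum_{i\leq j}\Delta_i(U^j-U)+\sum_{i>j}\Delta_iU^j
\]
is $O(2^{-j\sigma})$ in $Y$, and so has norm at most one for large $j$. It remains to estimate $PU$.

Let $x$ be in the domain of $U^j(t)$, and put $\ell=\ell_j(x)$. By \eqref{support}, near $x$ the sum $\sum_{i\leq j}\chi_{i,n}$ equals one if $2^{-n}\gg\ell$, and zero if $2^{-n}\ll\ell$. So near $x$ the operator $P$ is one $A_n$ plus boundedly many terms $\chi_{i,n}L_n$, all with $2^{-n}\approx\ell$. It reproduces affine functions, and $|\nabla^kPf(x)|\lesssim\ell^{-k}\sup|f|$, with the supremum over the points that $P$ samples. These lie within $O(\ell)$ of $x$; let $x'$ be one of them. Subtracting Taylor polynomials at $x'$, we obtain, with $B=B(U(t))$,
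\begin{gather*}
|Pv(x)-v(x')|\lesssim\ell^{1/2},\qquad|\nabla Pv(x)|\lesssim\min\{B,\ell^{-1/2}\},\qquad|\nabla Pr(x)|\lesssim1,\\
|\nabla Pr(x)-\nabla r(x')|\lesssim B\rho_j(x)^{1/2},\qquad|\nabla^2Pr(x)|\lesssim B2^j .
\end{gather*}
To bound $Pv$ in $C^{1/2}$, use the second estimate for points $x,y$ with $|x-y|\ll\ell$, and the first otherwise. To bound the difference quotient of $\nabla Pr$ in the definition of $B$, use the last estimate if $\rho(x)+\rho(y)+|x-y|\leq4^{-j}$, and the fourth otherwise. This proves the claim. By Lemma~\ref{l:reg}, the argument also applies at $t=t_0$.

Now take $C_1=2C_0$. Choose $\epsilon_0$ so small that the flow of $U^j$ preserves (U1) and (U2) with room to spare, and then $t_0$ so that $C_0\int_{t_0}^{T_*}B(U)\,dt\leq\epsilon_0/2$. All parts of \eqref{boot} are improved. By Proposition~\ref{p:smooth}, \eqref{near} holds on all of $[t_0,T_*)$ for large $j$. Lemma~\ref{l:converse} gives $c_j(U(t))\lesssim\bar c_j(U(t_0))$ for these $j$ and $t$. Hence $\|U(t)\|_{\H^s}$ and $B$ are bounded, and $U(t)$ has a limit for $\|\cdot\|_\infty$ as $t\to T_*$. By Lemma~\ref{l:topology} it converges in $\bfH^s$, and Theorem~\ref{t:lwp} continues it. \qed

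\end{document}
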